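\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}

\title[Oguiso's answer to a question of Wandel]{A short proof of Oguiso's theorem on automorphisms of Hilbert squares of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

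\begin{document}

\begin{abstract}
Oguiso found K3 surfaces $S$ with finite automorphism group such that $S^{[2]}$ has infinite automorphism group and is not a Mori dream space, although $S^{(2)}$ is one. We give a short proof of his result (Theorem \ref{main}). The main point is that a polarization of $S^{[2]}$ fixed by a Beauville involution determines the quartic model of $S$ from which the involution comes (Theorem \ref{criterion}).
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and curves are irreducible and reduced. For a K3 surface $S$, we write $S^{[2]}$ for the Hilbert scheme of subschemes of length two, $S^{(2)}$ for the symmetric square, and $\mu : S^{[2]} \to S^{(2)}$ for the Hilbert--Chow morphism. We identify $\Pic(S)$ with the even lattice $\NS(S)$, whose form is written $(*,**)$.

This note concerns the following question of Wandel, recorded in \cite{Og14}.

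\begin{question}
Can a projective K3 surface with finitely many automorphisms have a Hilbert square with infinitely many?
\end{question}

Oguiso answered it by means of the lattice $\Lambda$ of rank two with Gram matrix
$$\begin{pmatrix} 2 & 5\\ 5 & 4 \end{pmatrix}.$$
K3 surfaces with N\'eron--Severi lattice $\Lambda$ exist by \cite[Cor. 2.9]{Mo84}, and are projective because $\Lambda$ has a vector of positive square. Our purpose is to reprove his main theorem.

\begin{theorem}[{\cite[Thm. 1.2]{Og14}}]\label{main}
For every K3 surface $S$ with $\NS(S) \simeq \Lambda$, the following hold.

(1) The group $\Aut(S)$ is finite and the group $\Aut(S^{[2]})$ is infinite.

(2) The morphism $\mu : S^{[2]} \to S^{(2)}$ is an extremal crepant resolution. The variety $S^{(2)}$ is a Mori dream space, whereas $S^{[2]}$ is not.
\end{theorem}

Like Oguiso, we use the Beauville involutions of two quartic models of $S$. The argument then has three steps. In Section 2, we pull back the Chow form of a curve to $S^{[2]}$ and deduce that no ample class is fixed by both involutions. This gives both assertions about $S^{[2]}$. In Section 3, one estimate on the classes of curves yields the two quartic models, the nef cone of $S$ and the finiteness of $\Aut(S)$. In Sections 4 and 5, we check directly from the definition that $S^{(2)}$ is a Mori dream space (MDS).

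\begin{remark}
The proof in \cite{Og14} computes the eigenvalues of the product of the two involutions, using the Beauville--Bogomolov form and Debarre's reflection formula \cite{De84}. Later studies of groups generated by Beauville involutions, such as \cite{Le24} and \cite{Qu24}, rest on the same formula. We need neither the formula nor any description of $\NS(S^{[2]})$. We also dispense with the double plane structure of $S$, its covering involution and the classification of smooth rational curves on $S$. For (2), we do not use Kawamata's results on movable cones and flops, Sterk's cone theorem, or Okawa's theorem on images of MDS. Apart from textbook material, our inputs are Saint-Donat's very ampleness criterion and Beauville's constructions, both of which are also used in \cite{Og14}.
\end{remark}

\begin{remark}
The classes $H_{\pm}$ and $C_{\pm}$ of Section 3 are those found by Oguiso, and the device of summing the generators of the extremal rays in Section 2 is taken from \cite[Claim 5.3]{Og14}. The relation in Claim \ref{chow} is not new: it is a special case of Debarre's formula, which O'Grady \cite[Sect. 4.1.2]{OGr05} also treats using the map to the Grassmannian. What we add is the observation that this special case, which has a direct proof, suffices. Pell-type coordinates as in Section 3 are standard for quartics of Picard number two; see \cite{APZ24}, where it is shown moreover that $\Aut(S) \simeq \Z/2\Z$ in discriminant $17$.
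\end{remark}

\section{A criterion via Chow forms}

Let $S \subset \BP^3$ be a smooth quartic surface containing no line, with hyperplane class $H$, and let $G$ be the Grassmannian of lines in $\BP^3$. Sending a subscheme to the line it spans defines a surjective morphism $\gamma : S^{[2]} \to G$. For $Z \in S^{[2]}$, the line $\gamma(Z)$ cuts $S$ in a divisor of degree four on that line, which we write as
$$\gamma(Z) \cap S = Z + \iota(Z).$$
As $S$ contains no line, $\iota$ is a biregular involution of $S^{[2]}$ \cite[Prop. 11]{Be83}, called the \emph{Beauville involution} of $H$. Clearly $\gamma \circ \iota = \gamma$.

\begin{theorem}\label{criterion}
Let $H_1 \neq H_2$ be classes on a K3 surface $S$, each of which embeds $S$ in $\BP^3$ as a quartic containing no line. Let $\iota_1, \iota_2$ be their Beauville involutions. Then:

(1) no ample class on $S^{[2]}$ is fixed by both $\iota_1$ and $\iota_2$;

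(2) $\Aut(S^{[2]})$ is infinite, and the nef cone of $S^{[2]}$ is not rational polyhedral.
\end{theorem}

\begin{proof}
For a curve $C \subset S$, put
$$D_C := \{ Z \in S^{[2]} \mid Z \cap C \neq \emptyset \}.$$
This is the closure of the set of pairs $\{p,q\}$ with $p \in C$ and $q \neq p$, so it is a prime divisor. Its definition involves no embedding of $S$.

\begin{claim}\label{chow}
For a smooth quartic $S \subset \BP^3$ containing no line and a curve $C \subset S$, we have
$$D_C + \iota^* D_C \sim (H,C)\, \gamma^*\sO_G(1).$$
\end{claim}

\begin{proof}
The lines meeting $C$ form a prime divisor $\Gamma \in |\sO_G(\deg C)|$, the zero locus of the Chow form of $C$ \cite[Chap. 3, Sect. 2]{GKZ}. The line $\gamma(Z)$ meets $C$ if and only if $Z$ or $\iota(Z)$ does. Thus $\gamma^*\Gamma$ has support $D_C \cup \iota(D_C)$.

Fix $p \in C$. A general line $\ell$ through $p$ meets $C$ nowhere else, and meets $S$ transversally by Bertini's theorem. Let $Z$ consist of $p$ and one other point of $\ell \cap S$. Then $Z \in D_C$ and $\iota(Z) \notin D_C$, so $D_C \neq \iota(D_C)$. By transversality, the four points of $\ell \cap S$ move holomorphically with $\ell$, so $\gamma$ is a local isomorphism at $Z$ and at $\iota(Z)$. Hence both components of $\gamma^*\Gamma$ have multiplicity one, that is, $\gamma^*\Gamma = D_C + \iota^*D_C$.
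\end{proof}

Suppose that an ample class $A$ is fixed by $\iota_1$ and $\iota_2$. Let $\gamma_k$ be the map to $G$ given by $H_k$, and put $c_k := A^3 \cdot \gamma_k^*\sO_G(1)$. Intersecting the relation of Claim \ref{chow} with $A^3$, we get
$$c_1 (H_1,C) = 2\, A^3 \cdot D_C = c_2 (H_2,C)$$
for every curve $C \subset S$. The middle term is positive, so $c_1, c_2 > 0$ and $c_1H_1 = c_2H_2$. Since $H_1$ and $H_2$ have the same square, $H_1 = H_2$. This contradiction proves (1).

If $\Aut(S^{[2]})$ were finite, the sum of the orbit of an ample class would be an invariant ample class. If the nef cone were rational polyhedral, the sum of the primitive generators of its extremal rays would be an invariant class in its interior, hence ample by Kleiman's criterion. Both are excluded by (1).
\end{proof}

\section{Proof of Theorem \ref{main} (1)}

Choose a basis $L, H$ of $\NS(S)$ with $(L,L) = 2$, $(L,H) = 5$, $(H,H) = 4$. On a projective K3 surface, any class of positive square can be made nef by a change of sign and reflections in $(-2)$-curves \cite[Chap. 8, Sect. 2]{Hu16}. Applying such an isometry to our basis, we may assume that $L$ is nef.

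Write $[u,v]$ for the class $xL + vH$, where $u = 2x+5v$ is its intersection number with $L$. Then $\NS(S)$ consists of the $[u,v]$ with $u, v \in \Z$ of the same parity, and
$$([u,v],[u',v']) = \frac{uu' - 17vv'}{2}.$$
The classes
$$L = [2,0], \qquad H_{\pm} := [5,\pm 1], \qquad C_{\pm} := [8,\pm 2], \qquad N_{\pm} := [34, \pm 8]$$
have squares $2$, $4$, $-2$ and $34$, respectively.

\begin{claim}\label{estimate}
Every curve $C = [u,v]$ on $S$ satisfies $u \ge 4|v|$ and $(H_{\pm},C) \ge 3$.
\end{claim}

\begin{proof}
We have $u \ge 0$ as $L$ is nef, and $u^2 \ge 17v^2 - 4$ as $(C,C) \ge -2$ by adjunction. If $v = 0$, then $u$ is even and non-zero, so $u \ge 2$. If $|v| = 1$, then $u$ is odd and $u^2 \ge 13$, so $u \ge 5$. If $|v| \ge 2$, then $u^2 \ge 16v^2$. In each case $u \ge 4|v|$, and
$$2(H_{\pm},C) \ge 5u - 17|v|$$
is at least $10$, $8$ and $3|v| \ge 6$, respectively.
\end{proof}

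\begin{claim}\label{quartic}
Each of $H_+$ and $H_-$ embeds $S$ as a quartic containing no line.
\end{claim}

\begin{proof}
Saint-Donat's criterion (\cite{SD74}, in the form of \cite[Thm. 5]{Mo84b}) says that a nef class $D$ with $(D,D) \ge 4$ on a K3 surface is very ample unless there is a curve $E$ of one of the following kinds:

(i) $(E,E) = -2$ and $(D,E) = 0$;

(ii) $(E,E) = 0$ and $(D,E) \in \{1,2\}$;

(iii) $(E,E) = 2$ and $D = 2E$.

For $D = H_{\pm}$, Claim \ref{estimate} shows that $D$ is nef and excludes (i) and (ii), while $(D,D) = 4$ excludes (iii). So $D$ is very ample, with $h^0(D) = 4$ by Riemann--Roch. By Claim \ref{estimate} again, the image contains no line.
\end{proof}

\begin{claim}\label{cone}
The nef cone of $S$ is spanned by the semi-ample classes $N_+$ and $N_-$, and $\Aut(S)$ is finite.
\end{claim}

\begin{proof}
Since $(C_{\pm},C_{\pm}) = -2$ and $(L,C_{\pm}) > 0$, both $C_+$ and $C_-$ are effective by Riemann--Roch. They span the cone $u \ge 4|v|$, which by Claim \ref{estimate} is therefore the cone of curves of $S$. Its dual cone $4u \ge 17|v|$ is spanned by $N_{\pm}$. These classes are nef and big, hence semi-ample by the base point free theorem \cite[Thm. 3.3]{KM98}, as $K_S = 0$.

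Every automorphism permutes $C_+$ and $C_-$, so it fixes $C_+ + C_- = 8L$. The class $5L = H_+ + H_-$ is very ample. Thus $\Aut(S)$ is the stabilizer of $S$ in a projective linear group. This algebraic group is finite because $H^0(S,T_S) = 0$.
\end{proof}

Claims \ref{quartic} and \ref{cone}, together with Theorem \ref{criterion}, prove Theorem \ref{main} (1).

\section{Divisors on the symmetric square of a K3 surface}

For a normal $\Q$-factorial projective variety $V$, let $\Nef(V)$ be the nef cone. Let $\Mov(V)$ be the convex cone generated by the classes of linear systems without fixed component.

\begin{proposition}\label{symmetric}
Let $S$ be a projective K3 surface whose nef cone is spanned by finitely many semi-ample classes, and let $Y := S^{(2)}$. Then $Y$ is normal and $\Q$-factorial, $\Pic(Y)_{\Q} = \NS(Y)_{\Q}$, and $\Mov(Y) = \Nef(Y)$. This cone is spanned by finitely many semi-ample classes.
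\end{proposition}

\begin{proof}
As a finite quotient $\pi : S \times S \to Y$ of a smooth variety, $Y$ is normal and $\Q$-factorial. For a divisor $D$ on $S$, let $D^{(2)}$ be the Cartier divisor on $Y$ with local equations $f(p)f(q)$, where $f$ is an equation of $D$ near both $p$ and $q$. This defines a homomorphism $\Pic(S) \to \Pic(Y)$. For $q \in S$, the map $j_q : S \to Y$, $p \mapsto p+q$, satisfies $j_q^*D^{(2)} = D$ in $\Pic(S)$.

Since $H^1(S,\sO_S) = 0$, we have $\Pic(S \times S) = \Pic(S) \oplus \Pic(S)$. For $F \in \Pic(Y)$, the class $\pi^*F$ is symmetric, so it equals $\pi^*D^{(2)}$ for some $D$. Pushing forward gives $2F \sim 2D^{(2)}$. Hence $D \mapsto D^{(2)}$ is an isomorphism $\Pic(S)_{\Q} \to \Pic(Y)_{\Q}$, with inverse $j_q^*$ for any $q$. In particular, a numerically trivial class in $\Pic(Y)_{\Q}$ is zero, so $\Pic(Y)_{\Q} = \NS(Y)_{\Q}$.

Let $K$ be the image of $\Nef(S)$ under this isomorphism. If $|D|$ is free, so is $|D^{(2)}|$: a member $D'$ of $|D|$ missing $p$ and $q$ gives a member $D'^{(2)}$ missing $p+q$. Thus $K$ is spanned by finitely many semi-ample classes, and $K \subset \Nef(Y) \cap \Mov(Y)$.

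Conversely, if $F$ is nef, then so is $j_q^*F$. If $|F|$ has no fixed component, the preimage in $S \times S$ of its base locus has dimension at most two, so it meets a general $S \times \{q\}$ in a finite set. Then $|j_q^*F|$ has finite base locus, and again $j_q^*F$ is nef. Therefore $\Nef(Y) = \Mov(Y) = K$.
\end{proof}

\section{Mori dream spaces and proof of Theorem \ref{main} (2)}

\begin{definition}[{\cite[Def. 1.10]{HK00}}]\label{mds}
A normal $\Q$-factorial projective variety $V$ is a \emph{MDS} if:

(1) $\Pic(V)_{\Q} = \NS(V)_{\Q}$;

(2) $\Nef(V)$ is spanned by finitely many semi-ample classes;

(3) $\Mov(V)$ is the union of the cones $f_i^*\Nef(V_i)$ for finitely many birational maps $f_i : V \dashrightarrow V_i$, isomorphic in codimension one, to normal $\Q$-factorial projective varieties satisfying (1) and (2).
\end{definition}

Let $S$ be as in Theorem \ref{main}. By Claim \ref{cone} and Proposition \ref{symmetric}, $S^{(2)}$ is a MDS, the identity being the only map needed in (3). By Claim \ref{quartic} and Theorem \ref{criterion}, $S^{[2]}$ violates (2), so it is not a MDS.

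The assertion on $\mu$ is classical and holds for every projective K3 surface. The variety $S^{[2]}$ is smooth with trivial canonical class, and the exceptional locus of $\mu$ is a prime divisor $E$, which is a $\BP^1$-bundle over the diagonal \cite[Sect. 6]{Be83b}. Hence $K_{S^{(2)}} = \mu_*K_{S^{[2]}} \sim 0$, and $\mu$ is crepant. Since $S^{(2)}$ is $\Q$-factorial, every divisor $F$ on $S^{[2]}$ differs from $\mu^*\mu_*F$ by a multiple of $E$. Thus $\mu$ has relative Picard number one. By adjunction, $E$ has degree $-2$ on the contracted fibers, so $\mu$ contracts a $(K_{S^{[2]}} + \varepsilon E)$-negative extremal ray for $0 < \varepsilon < 1$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
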